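\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Comm{\operatorname{Comm}}
\def\Push{\operatorname{Push}}
\def\BB{\mathbf{B}}
\def\PP{\mathbf{P}}
\def\MM{\mathcal{M}}
\def\LL{\mathcal{L}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}^2}
\def\zz{\mathbf{z}}

\begin{document}
\title{Isomorphisms of braid groups on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isomorphism between finite index subgroups of two surface braid groups is induced by a homeomorphism, provided that one of the groups has at least two strands and its surface has Euler characteristic at most $-2$. The surfaces may be non-orientable and of infinite type. In particular, the mapping class group of any infinite type surface $S$ is the outer automorphism group of the countable group $\BB_n(S)$, for each $n\ge2$.

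We also show that two surfaces, with no restriction on either, are homeomorphic if and only if their pure $2$-braid groups are isomorphic.
\end{abstract}
\maketitle

\section{Introduction}
A {\em surface} in this paper is a connected, second countable $2$-manifold without boundary, orientable or not. It has {\em finite type} if its fundamental group is finitely generated. Otherwise it has {\em infinite type}, and we set $\chi=-\infty$. For a surface $S$, let $F_n(S)\subset S^n$ be the set of $n$-tuples with distinct entries, and fix a tuple $\zz=(z_1,\dots,z_n)$ of {\em marked points}. The {\em pure braid group} $\PP_n(S)$ is $\pi_1(F_n(S),\zz)$. The {\em braid group} $\BB_n(S)$ is the fundamental group of the quotient of $F_n(S)$ by the symmetric group $\mathfrak{S}_n$.

Write $\MM(S)$ and $\MM_n(S)$ for the groups of isotopy classes of all homeomorphisms of $S$ and of the pair $(S,\zz)$, where the marked points may be permuted. When $\chi(S)<0$, they fit into the Birman exact sequence
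\begin{equation}\label{eq:birman}
1\longrightarrow\BB_n(S)\xrightarrow{\ \Push\ }\MM_n(S)\longrightarrow\MM(S)\longrightarrow1.
\end{equation}

A homeomorphism $f:(S,\zz)\to(S',\zz')$ induces an isomorphism $f_*:\BB_n(S)\to\BB_n(S')$. We call $f_*$ and its restrictions {\em geometric}. Our subject is whether all isomorphisms between surface braid groups, or between their finite index subgroups, are geometric. Recall that the isomorphisms between finite index subgroups of a group $G$, identified when they agree on a finite index subgroup, form the {\em abstract commensurator} $\Comm(G)$.

\subsection{Previous results}
For one strand and a closed surface, the answer is given by the Dehn--Nielsen--Baer theorem. For open surfaces one strand is not enough. There are continuum many surfaces of infinite type \cite{Ri}, and all of them have the same fundamental group. In the orientable case, homeomorphisms can be recognized among homotopy equivalences by means of extra structure, such as properness \cite{Da} or the Goldman bracket \cite{DGN}.

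For more strands, Irmak, Ivanov and McCarthy \cite{IIM} used centralizers and Nielsen--Thurston theory to find the automorphisms of braid groups on closed orientable surfaces with $n\ge3$. Kida and Yamagata extended this to finite index subgroups.

\begin{thm}\cite[Theorem~1.1]{KY}
If $S$ is closed and orientable of genus at least $2$, and $n\ge2$, then $\Comm(\BB_n(S))\simeq\MM_n(S)$.
\end{thm}

Punctures were allowed by An; see also Chen \cite{Ch}.

\begin{thm}\cite[Theorem~1.3]{An}
If $S$ is orientable and of finite type, $\chi(S)\le-2$ and $n\ge2$, then $\Aut(\PP_n(S))\simeq\Aut(\BB_n(S))\simeq\MM_n(S)$.
\end{thm}

Further commensurators in the orientable finite type setting are computed in \cite{LM,Mc}. Zhang \cite{Zh1,Zh2} treats automorphisms for closed surfaces, including non-orientable ones; see \cite[\S3.1]{An} for a correction to \cite{Zh2}.

Isomorphisms of {\em mapping class groups} have been determined for non-orientable surfaces of genus at least $5$ and equal complexity \cite{AS}, and for orientable surfaces of infinite type \cite{BDR}. These results do not apply to braid groups, which in general have infinite index in $\MM_n(S)$. Braid groups of infinite type surfaces have been studied recently in \cite{CHJ,FGL}. To our knowledge, their isomorphisms were not known for any such surface, and neither were the commensurators of braid groups on non-orientable surfaces with $\chi\le-2$.

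Extending the terminology of \cite{An}, we call $S$ {\em generic} if $\chi(S)\le-2$, and {\em exceptional} otherwise. Every infinite type surface is generic, and there are just twelve exceptional surfaces.

\subsection{Results}
Our main theorem answers the question for all generic surfaces.

\begin{thm}\label{thm:main}
Let $S$ be a generic surface and $n\ge2$. Let $S'$ be any surface and $m\ge1$. Suppose that $\phi:G\to G'$ is an isomorphism between finite index subgroups of $\BB_n(S)$ and $\BB_m(S')$. Then $m=n$, and there is a homeomorphism $f:(S,\zz)\to(S',\zz')$, unique up to isotopy, with $\phi=f_*|_G$.
\end{thm}

This contains the two theorems quoted above. The proof uses neither of them, nor any rigidity theorem for complexes of curves. Taking $S'=S$ gives a Dehn--Nielsen--Baer theorem that needs no extra structure and holds for all surfaces of infinite type.

\begin{thm}\label{thm:out}
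If $S$ is generic and $n\ge2$, then
\[
\Comm(\BB_n(S))\simeq\Aut(\BB_n(S))\simeq\Aut(\PP_n(S))\simeq\MM_n(S),
\]
\[
\Out(\BB_n(S))\simeq\MM(S),\qquad \Out(\PP_n(S))\simeq\mathfrak{S}_n\times\MM(S).
\]
\end{thm}

The exceptional surfaces can be told apart by hand, and so a single countable group is a complete invariant of surfaces.

\begin{thm}\label{thm:complete}
For any two surfaces $S$ and $S'$, the following are equivalent:
\begin{enumerate}
\item $S$ and $S'$ are homeomorphic;
\item $F_2(S)$ and $F_2(S')$ are homotopy equivalent;
\item $\PP_2(S)$ and $\PP_2(S')$ are isomorphic.
\end{enumerate}
\end{thm}

A group has {\em property $R_\infty$} if for each automorphism $\phi$ there are infinitely many classes of the twisted conjugacy relation $x\sim gx\phi(g)^{-1}$. Dekimpe, Gon\c{c}alves and Ocampo \cite{DGO} raised the question of this property for braid groups of finite type surfaces, and settled most orientable cases. We obtain the generic non-orientable ones.

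\begin{cor}\label{cor:R}
If $S$ is generic and of finite type, and $n\ge2$, then $\PP_n(S)$ and $\BB_n(S)$ have property $R_\infty$.
\end{cor}

Section~\ref{sec:prelim} collects the facts we need about braids and mapping classes. In Section~\ref{sec:iso} we derive Theorems~\ref{thm:main} and~\ref{thm:out} and Corollary~\ref{cor:R} from two propositions. The first says that an isomorphism respects the individual strands, and is proved in Section~\ref{sec:strands} by studying centralizers that are free groups. The second produces a homeomorphism when $n=2$, and is proved in Section~\ref{sec:circle} by reconstructing a circle at infinity. Section~\ref{sec:exc} deals with the exceptional surfaces and completes Theorem~\ref{thm:complete}.

\begin{rmk}[on the hypotheses]
A surface with boundary has the same braid groups as its interior, so nothing is lost by excluding boundary. We have seen that Theorem~\ref{thm:main} fails for $n=1$. It also fails for the thrice-punctured sphere, where $\chi=-1$. In that case $\PP_n(S)$ has finite index in $\MM(S\setminus\zz)$, and a homeomorphism of $S\setminus\zz$ may exchange a puncture with a marked point. We do not determine automorphisms or commensurators for the exceptional surfaces.
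\end{rmk}

\section{Strands, centralizers and mapping classes}\label{sec:prelim}
In this section $\chi(S)<0$. We write $C_G(H)$ for the centralizer of $H$ in $G$.

The fundamental group of a surface with $\chi<0$ is torsion-free, and its nontrivial elements have cyclic centralizers. Hence roots in it are unique. If $H$ is a non-cyclic subgroup, then $H$ has trivial centralizer, and the finite index subgroups and nontrivial normal subgroups of $H$ are again non-cyclic. We use these facts freely.

Let $q_i:\PP_n(S)\to\PP_{n-1}(S)$ delete the $i$-th strand, and let $p_i:\PP_n(S)\to\pi_1(S,z_i)$ delete all the others. By the Fadell--Neuwirth fibrations \cite{FN,Bi}, both maps are onto, and
\[
U_i:=\ker q_i=\pi_1\bigl(S\setminus\{z_k\mid k\ne i\},z_i\bigr),\qquad
\ker p_i=\PP_{n-1}(S\setminus\{z_i\})=\prod_{k\ne i}U_k.
\]
The last expression is a product of normal subgroups, not a direct product. The group $\PP_n(S)$ is torsion-free, and $U_i$ is free if $n\ge2$. The map $p_i$ is onto when restricted to $U_i$, and trivial on $U_k$ for $k\neq i$. In particular, no finite index subgroup of $U_i$ lies in another $U_k$. Finally, if $Y\subset S$ is a $\pi_1$-injective subsurface containing $\zz$, then $\PP_n(Y)\to\PP_n(S)$ is injective \cite{PR}.

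\begin{lem}\label{lem:V}
Let $V\subset S$ be a connected open set containing $\zz$, such that $\pi_1(V)$ has non-cyclic image in $\pi_1(S)$. If $B$ has finite index in the image of $\PP_n(V)\to\PP_n(S)$, then $C_{\PP_n(S)}(B)=1$.
\end{lem}
\begin{proof}
Let $g$ centralize $B$. By induction on $n$ we have $q_n(g)=1$, so $g\in U_n$. The group $B\cap U_n$ is non-cyclic, because its image under $p_n$ has finite index in the image of $\pi_1(V)$. Hence $g=1$.
\end{proof}

For any surface, evaluating homeomorphisms at $\zz$ is a fibration, and this gives the exactness of \eqref{eq:birman} except on the left. We choose conventions so that $\Push(\beta)_*$ is conjugation by $\beta$. A braid in the kernel of $\Push$ is then pure and central, hence trivial by Lemma~\ref{lem:V}. From now on we regard braids as mapping classes.

\begin{lem}\label{lem:cent}
\begin{enumerate}
\item If $f\in\MM_n(S)$ acts trivially on a finite index subgroup of $U_i$, then $f=1$. In particular, such a subgroup has trivial centralizer in $\BB_n(S)$.
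\item If $G$ has finite index in $\PP_n(S)$ and $N\ne1$ is normal in $G$, then $C_G(N)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $f_*$ permutes the groups $U_k$ as $f$ permutes the marked points, $f$ fixes $z_i$. By uniqueness of roots, $f_*$ is the identity on $U_i$. So $f$ is homotopic to the identity on $S\setminus\{z_k\mid k\ne i\}$. On any surface with $\chi<0$, homotopic homeomorphisms are isotopic \cite{Ep,CC}. Thus $f$ is an element of $U_i$, namely the trace of $z_i$ under the isotopy. It is central in $U_i$, so it is trivial.

(2) Put $U=U_1\cap G$. By (1) we have $1\ne[N,U]\subset N\cap U$, so $N\cap U$ is non-cyclic. If the normal subgroup $C_G(N)$ were nontrivial, it would meet $U$ for the same reason. But $N\cap U$ has trivial centralizer in $U$.
\end{proof}

The next observation is standard in this subject; see \cite{Iv1} and \cite[Lemma~4.1]{An}.

\begin{lem}\label{lem:agree}
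If two homomorphisms $\phi,\psi:G\to H$ agree on a normal subgroup $N$, and $C_H(\phi(N))=1$, then $\phi=\psi$.
\end{lem}
\begin{proof}
For each $g\in G$, the element $\psi(g)^{-1}\phi(g)$ centralizes $\phi(N)$.
\end{proof}

Let $E\subset S$ be a disc, a once-punctured disc, an annulus or a M\"obius band, closed as a subset and with no marked point on $\partial E$. One full turn of the standard circle action on $E$ moves the marked points of $E$ along a pure braid, which we call the {\em rotation} of $E$. As a mapping class it is a product of Dehn twists, one about each component of $\partial E$. It is nontrivial if $E$ is a disc with at least two marked points. It is also nontrivial if $E$ is $\pi_1$-injective, is not a disc, and contains a marked point.

We need the following form of Nielsen--Thurston theory.

\begin{thm}\cite{BLM,HT,Iv2,Wu}\label{thm:NT}
Let $F$ be a complete hyperbolic surface of finite area.
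\begin{enumerate}
\item Each $f\in\MM(F)$ has a canonical reduction system $C$. This is a finite, possibly empty, union of disjoint simple closed geodesics, and it is the same for all nontrivial powers of $f$. Some power of $f$ preserves each component of $F\setminus C$ and is trivial or pseudo-Anosov on it. A closed geodesic whose homotopy class is periodic under $f$ lies in $C$ or in a trivial component.
\item There is a finite index subgroup $\Gamma\le\MM(F)$ with the following property. For each non-abelian free subgroup $A\le\Gamma$ there are a system of disjoint simple closed geodesics, and a component $D$ of the complement of its open regular neighborhood, such that:
\begin{enumerate}
\item each element of $A$ has a representative that preserves $D$ and is the identity near $\partial D$, and some element of $A$ is pseudo-Anosov on $D$;
\item each element of $C_\Gamma(A)$ has a representative that is the identity near $D$.
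\end{enumerate}
\end{enumerate}
\end{thm}

In (2), $\Gamma$ is a group of pure mapping classes, and $D$ is a piece of the canonical reduction of $A$ on which $A$ contains two independent pseudo-Anosov maps \cite[Chapter~7]{Iv2}. For non-orientable $F$, both parts are obtained by lifting to the orientation cover. Canonical reduction systems are invariant under the covering involution, so they descend, possibly to one-sided curves. See \cite{Wu} and \cite[\S2.3]{AS}.

\section{Isomorphisms of braid groups}\label{sec:iso}
Objects attached to $S'$ are marked with a prime. The following two propositions will be proved in Sections~\ref{sec:strands} and~\ref{sec:circle}.

\begin{prop}\label{prop:strands}
Let $S$ be generic, $n\ge2$ and $\chi(S')<0$. Let $\phi:G\to G'$ be an isomorphism between finite index subgroups of $\PP_n(S)$ and $\PP_m(S')$. Then $S'$ is generic, $m=n$, and after renumbering $\zz'$ we have
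\begin{equation}\label{eq:U}
\phi(U_i\cap G)=U'_i\cap G'\quad\text{for all }i.
\end{equation}
\end{prop}

\begin{prop}\label{prop:two}
Let $S$ and $S'$ be generic, and let $\phi:G\to G'$ be an isomorphism between finite index subgroups of $\PP_2(S)$ and $\PP_2(S')$ satisfying \eqref{eq:U}. Then $\phi|_{U_1\cap G}$ is induced by a homeomorphism $(S\setminus\{z_2\},z_1)\to(S'\setminus\{z_2'\},z_1')$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from Lemma~\ref{lem:cent}~(1).

We first rule out $\chi(S')\ge0$. The plane, annulus, M\"obius band, torus and Klein bottle carry circle actions, which show that $\PP_m(S')$ is trivial or has a central element of infinite order. This is impossible, since finite index subgroups of $\PP_n(S)$ are infinite, and are centerless by Lemma~\ref{lem:V}. Now let $S'$ be the sphere or the projective plane, and put $k=3$ or $k=2$ respectively. Then $\PP_m(S')$ is finite for $m\le k$. For $m>k$ it contains $\PP_{m-k}(S'')$ with finite index, where $S''$ is $S'$ minus $k$ points \cite{GJ}. As $\chi(S'')=-1$, this contradicts Proposition~\ref{prop:strands}.

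So $\chi(S')<0$. By Lemmas~\ref{lem:cent}~(1) and~\ref{lem:agree}, we may replace $G$ by a normal subgroup of finite index. We can therefore assume that $G$ and $G'$ consist of pure braids. By Proposition~\ref{prop:strands}, $S'$ is generic, $m=n$, and \eqref{eq:U} holds.

We claim that $\phi|_{U_1\cap G}$ is induced by a homeomorphism
\[
f:S\setminus\{z_n\}\to S'\setminus\{z_n'\}
\]
respecting the remaining marked points. For $n=2$ this is Proposition~\ref{prop:two}. For $n\ge3$, the group $N=\prod_{i<n}(U_i\cap G)$ has finite index in $\prod_{i<n}U_i=\PP_{n-1}(S\setminus\{z_n\})$. Indeed, we may check this for the normal core of $G$, and then the quotient is a product of finitely many finite normal subgroups. By \eqref{eq:U}, $\phi(N)$ likewise has finite index in $\PP_{n-1}(S'\setminus\{z'_n\})$. The claim follows by induction on $n$.

Let $t\in U_1\cap U_n$ be a loop of $z_1$ around the puncture $z_n$. Then $f_*(t)$ is a loop around the isolated planar end of $S'\setminus\{z_n'\}$ that corresponds to $z_n$. By \eqref{eq:U}, a power of this loop lies in $U_1'\cap U'_n$, and so is null-homotopic in $S'$. A loop around an isolated planar end of $S'$ itself has infinite order in $\pi_1(S')$. The end in question is therefore $z'_n$, and $f$ extends to a homeomorphism $(S,\zz)\to(S',\zz')$.

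Now $f_*$ and $\phi$ agree on the normal subgroup $U_1\cap G$. By Lemmas~\ref{lem:cent}~(1) and~\ref{lem:agree}, they agree on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
The first line is Theorem~\ref{thm:main}, and $\Out(\BB_n(S))$ is then read off from \eqref{eq:birman}. The same sequence shows that the natural map $\MM_n(S)\to\mathfrak{S}_n\times\MM(S)$ is onto with kernel $\PP_n(S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:R}]
As in \cite{DGO}, we reduce to $\pi_1(S)$. Let $\phi=f_*$ be an automorphism of $\PP_n(S)$, and let $r\ge1$ be least with $f^r(z_1)=z_1$. The map
\[
\PP_n(S)\to\pi_1(S,z_1),\qquad x\mapsto p_1\bigl(x\,\phi(x)\cdots\phi^{r-1}(x)\bigr)
\]
sends $\phi$-twisted classes into $f^r_*$-twisted classes. It is onto, since it equals $p_1$ on $U_1$. The non-elementary hyperbolic group $\pi_1(S)$ has property $R_\infty$ \cite{LL,Fe}, and hence so does $\PP_n(S)$. Every automorphism of $\BB_n(S)$ preserves $\PP_n(S)$, and each of its twisted classes contains at most $n!$ twisted classes of $\PP_n(S)$. So $\BB_n(S)$ has property $R_\infty$ too.
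\end{proof}

\section{Proof of Proposition~\ref{prop:strands}}\label{sec:strands}

\subsection{Outline of the proof}
We do not characterize $U_i$ itself. Instead we recognize some of its small subgroups.

\begin{defn}
A nontrivial subgroup $A\le\PP_n(S)$ {\em lies on the $j$-th strand} if $A\subset U_j$ and $p_j$ is injective on $A$.
\end{defn}

The index $j$ is determined by any one nontrivial element $a\in A$, since it is the only index with $p_j(a)\ne1$.

\begin{prop}\label{prop:free}
Let $\chi(S)<0$, let $G$ have finite index in $\PP_n(S)$, and let $B\le G$ be nontrivial and finitely generated. Suppose that $C_G(B_0)$ is a non-abelian free group for every finite index subgroup $B_0\le B$. Then $S$ is generic, $n\ge2$, and $C_G(B)$ lies on a strand.
\end{prop}

The hypothesis is preserved by isomorphisms. We shall find three subgroups of $U_i$ to which it applies, and show that $\phi$ places all of their conjugates on one and the same strand. A computation with Dehn twists then shows that the rest of $U_i$ follows them. The proof of Proposition~\ref{prop:free} is postponed to the end of the section.

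\subsection{A decomposition of generic surfaces}\label{sec:dec}
A generic surface $S$ has a separating curve $c$ both of whose sides have negative Euler characteristic. If $S$ contains a one-holed torus or a one-holed Klein bottle, take its boundary. Otherwise $S$ is a sphere with at least four ends or a projective plane with at least three ends \cite{Ri}. Then let $c$ cut off a planar part with at least two ends, leaving on the other side at least two ends, or the crosscap and at least one end.

Let $n\ge2$ and fix $i$. Thicken $c$ to an annulus and pinch the annulus at one point. After moving the marked points, we obtain
\[
S=S_1\cup\Delta\cup S_2,\qquad S_1\cap S_2=\{z_i\}.
\]
Here $S_s$ is a subsurface with $\chi(S_s)<0$, bounded by a loop $c_s$ based at $z_i$. The open disc $\Delta=S\setminus(S_1\cup S_2)$ contains all the other marked points. We have
\begin{equation}\label{eq:amalgam}
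\pi_1(S)=\pi_1(S_1)*_{\langle c\rangle}\pi_1(S_2).
\end{equation}

Choose an essential arc in $S_s$ with both ends on $c_s$, and slide its ends to $z_i$. This gives a simple loop $g_s\notin\langle c_s\rangle$ meeting $c_s$ only at $z_i$. Define subgroups of $U_i$ by
\[
A_1=\pi_1(S_1,z_i),\qquad A_2=\pi_1(S_2,z_i),\qquad A_3=\langle g_1,g_2\rangle.
\]
For $s=1,2$, let $B_s$ be the image of $\PP_{n-1}(S\setminus S_s)$ in $\ker p_i$. It commutes with $A_s$.

\begin{lem}\label{lem:dec}
\begin{enumerate}
\item The groups $B_1$ and $B_2$ generate $\ker p_i$. Together with $A_1$ and $A_2$ they generate $\PP_n(S)$.
\item Each $A_r$ is non-abelian. It commutes with the image of $\PP_{n-1}(V)$ for some connected open set $V\subset S\setminus\{z_i\}$ of finite type which contains the other marked points, and such that $\pi_1(V)$ has non-cyclic image in $\pi_1(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
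(1) The open sets $S\setminus S_1$ and $S\setminus S_2$ cover $S\setminus\{z_i\}$ and meet in $\Delta$. By van Kampen's theorem, $U_k\subset\langle B_1,B_2\rangle$ for all $k\ne i$. Moreover $p_i(A_1)$ and $p_i(A_2)$ generate $\pi_1(S)$.

(2) For $r=1,2$, the set $S\setminus S_r$ contains the interior of $S_{3-r}$. So we can take for $V$ a regular neighborhood of a suitable finite graph in $S\setminus S_r$.

Let $r=3$. By \eqref{eq:amalgam}, an element of $\pi_1(S_1)\setminus\langle c\rangle$ never commutes with an element of $\pi_1(S_2)\setminus\langle c\rangle$. Hence $A_3$ is non-abelian. Let $Q_s$ be the component of $S_s\setminus g_s$ adjacent to $\Delta$. It is not simply connected: if $g_s$ separates $S_s$, this is because $g_s$ is not parallel to $c_s$, and otherwise $\chi(Q_s)=\chi(S_s)+1\le0$. A nontrivial loop in $Q_s$ misses the essential arc $g_s$, so it is not homotopic in $S_s$ to a power of $c_s$. Thus $Q_1\cup\Delta\cup Q_2$ carries two non-commuting elements of $\pi_1(S)$. It is disjoint from $g_1\cup g_2$, and we choose $V$ inside it.
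\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strands}]
Fix $i$ and use the notation above. Let $g\in\PP_n(S)$ and $r\in\{1,2,3\}$, and take $V$ from Lemma~\ref{lem:dec}~(2). Let $B$ be the intersection of $G$ with the $g$-conjugate of the image of $\PP_{n-1}(V)$. It is nontrivial and finitely generated. If $B_0\le B$ has finite index, then $q_i(B_0)$ has trivial centralizer by Lemma~\ref{lem:V}. Therefore
\[
G\cap gA_rg^{-1}\subset C_G(B_0)\subset U_i,
\]
and $C_G(B_0)$ is free and non-abelian. Apply Proposition~\ref{prop:free} to $\phi(B)\le G'$. It shows that $S'$ is generic, that $m\ge2$, and that $\phi(G\cap gA_rg^{-1})$ lies on some strand $j_r(g)$.

Since $A_3$ has infinite intersection with both $A_1$ and $A_2$, the three indices $j_r(g)$ have a common value $j(g)$. If $h$ normalizes $A_1$ or $A_2$, then $j(gh)=j(g)$. Such elements $h$ generate $\PP_n(S)$ by Lemma~\ref{lem:dec}~(1). Hence $j(g)=j$ does not depend on $g$.

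Put $M=\phi^{-1}(U'_j\cap G')$, a free normal subgroup of $G$. Choose $e\ge1$ so that $G$ contains all $e$-th powers in $\PP_n(S)$. By what we have just shown, $M$ contains every conjugate of $c_1^e$ and $c_2^e$. So it contains their normal closure $N$ in $U_i$.

There is an annulus in $S\setminus S_1$ that contains all marked points other than $z_i$, and whose boundary curves are freely homotopic to $c_1$ and $c_2$ in the complement of those points. Let $w\in B_1$ be its rotation. Then $w^e$ is a product of $e$-th powers of Dehn twists about these two curves. It changes a loop in $U_i$ only by inserting conjugates of $c_1^{\pm e}$ and $c_2^{\pm e}$. Hence
\[
[w^e,U_i]\subset N\subset M.
\]
On the other hand $w^e\notin M$, because $w^e\ne1$ centralizes the non-abelian subgroup $A_1\cap G$ of the free group $M$.

Thus the image of $U_i\cap G$ in $G/M$ is a normal subgroup with nontrivial centralizer. But $G/M$ is isomorphic to a finite index subgroup of $\PP_{m-1}(S')$. By Lemma~\ref{lem:cent}~(2) the image is trivial, that is, $\phi(U_i\cap G)\subset U'_j$.

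The same argument applies to $\phi^{-1}$ and gives $M\subset U_k$ for some $k$. Then $U_i\cap G\subset U_k$, so $k=i$ and $M=U_i\cap G$. By symmetry, $i\mapsto j$ is a bijection.
\end{proof}

\subsection{Nielsen--Thurston theory and free centralizers}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Put $A=C_G(B)$. Nontrivial elements of $\pi_1(S)$ have cyclic centralizers, so $n\ge2$.

Suppose first that $S$ has finite type. Let $\Gamma$ be given by Theorem~\ref{thm:NT}~(2) for $F=S\setminus\zz$, and put
\[
A_0=A\cap\Gamma,\qquad B_0=B\cap\Gamma,\qquad K=C_G(B_0).
\]
Then $K$ is free and contains the non-abelian group $A_0$. Let $D$ be the subsurface that the theorem provides for $A_0$, and let $\bar D\subset S$ be $D$ with its marked points filled in.

No nontrivial pure braid is a product of Dehn twists about components of $\partial D$. Indeed, such a braid commutes with $A_0$ and $B_0$. A power of it would then be a nontrivial element of $K$ centralizing $A_0$.

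We apply this to rotations. If a component of $\partial D$ bounded a disc in $S$, that disc would contain at least two marked points, and its rotation would be nontrivial. So there is no such disc. Hence $\bar D$ and the closures of the components of $S\setminus\bar D$ are $\pi_1$-injective and have $\chi\le0$. Using rotations again, we see that
\begin{equation}\label{eq:neg}
\text{each of these subsurfaces that contains a marked point has }\chi<0.
\end{equation}

Let $r$ be the number of marked points in $\bar D$. A braid preserves all free homotopy classes in $S$. If $r=0$, then $A_0$ preserves the homotopy class in $D$ of every non-peripheral closed curve of $D$, although one of its elements is pseudo-Anosov on $D$. So $r\ge1$, and $\chi(\bar D)<0$.

The group $H=\PP_r(\bar D)$ embeds in $\PP_n(S)$ and commutes with $B_0$. Hence $H\cap G\subset K$ is free. If $r\ge2$, then pushing two points along parallel copies of a homotopically nontrivial two-sided curve gives a subgroup $\ZZ^2$ of $H$. Therefore $\bar D$ contains exactly one marked point $z_j$, and $H=\pi_1(\bar D,z_j)$ lies on the $j$-th strand. Since $n\ge2$, some marked point is outside $\bar D$, and \eqref{eq:neg} gives $\chi(S)\le-2$.

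The group $A_0$ normalizes $H\cap G$. By Schreier's theorem, a nontrivial finitely generated subgroup of the free group $K$ has finite index in its normalizer. So every element of $A$ has a positive power in $H$. As $\PP_n(S)/U_j$ is torsion-free, $A\subset U_j$. As $\PP_n(S)$ is torsion-free and $p_j$ is injective on $H$, it is injective on $A$.

Now let $S$ have infinite type. Exhaust it by $\pi_1$-injective finite type subsurfaces $Y\supset\zz$ with $\chi(Y)<0$, so that $\PP_n(S)$ is the increasing union of the groups $\PP_n(Y)$. For large $Y$, the group $\PP_n(Y)$ contains $B$ and two fixed non-commuting elements of $A$. The hypothesis then holds for $G\cap\PP_n(Y)$, and so $A\cap\PP_n(Y)$ lies on a strand. This strand is determined by either of the two fixed elements. It is therefore independent of $Y$, and $A$ lies on it.
\end{proof}

\section{Proof of Proposition~\ref{prop:two}}\label{sec:circle}
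In this section $n=2$. We write $P=\PP_2(S)$, $X=S\setminus\{z_2\}$ and $U=U_1=\pi_1(X,z_1)$. Thus $U=\ker p_2$ and $U_2=\ker p_1$. We use the notation of Section~\ref{sec:dec} with $i=1$.

Give $X$ a complete hyperbolic metric by gluing pairs of pants whose cuffs are cusps or geodesics of length one. A crosscap is made by gluing a cuff to itself antipodally. Then $X=\HH/U$, and the limit set of $U$ is all of $\partial\HH$. Hence the finite index subgroups and the nontrivial normal subgroups of $U$ have only dense orbits on $\partial\HH$. A nontrivial element $u\in U$ is either parabolic, and then it is a power of a loop around a cusp, or it has an axis and an attracting fixed point $u^+$. Distinct axes have no common endpoint. We treat $X'$ in the same way.

As in Nielsen's approach to the classical theorem, we shall build a map of $\partial\HH$ out of the crossing pattern of axes. Here that pattern comes from the action of the second strand.

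\subsection{Trees}
Let $a\in\pi_1(S,z_2)$ be nontrivial. Pushing $z_2$ along $a$ gives a mapping class of $X$ supported in a finite type subsurface. The automorphisms of $U$ in its outer class are the conjugations by elements of $p_2^{-1}(a)$. Apply Theorem~\ref{thm:NT}~(1) in a sufficiently large finite type subsurface, and extend by the identity. This gives a finite system $C_a$ of geodesics, independent of the subsurface, for which the conclusions of that theorem hold on $X$. We call $a$ {\em pure} if its push is itself trivial or pseudo-Anosov on each component of $X\setminus C_a$. Every $a$ has a pure power.

The lifts of $C_a$ cut $\HH$ into {\em regions}, which are the vertices of the dual tree $T_a$. A region is {\em trivial} if it covers a trivial component. We call $a$ a {\em twist} if all its regions are trivial. In any finite index subgroup of $U$, regions have non-cyclic stabilizers and edges have infinite cyclic stabilizers. The stabilizers of two distinct regions meet nontrivially if and only if the regions are adjacent.

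The next lemma is a version of the classical description of fixed subgroups of surface automorphisms; compare \cite{JS}.

\begin{lem}\label{lem:fix}
Let $a$ be pure. Consider the groups $C_{U\cap G}(w)$, where $w\in G$ and $p_2(w)$ is a nontrivial power of $a$. The non-cyclic ones among them are exactly the stabilizers in $U\cap G$ of the trivial regions.
\end{lem}
\begin{proof}
Suppose $H=C_{U\cap G}(w)$ is non-cyclic. By Theorem~\ref{thm:NT}~(1), each nontrivial element of $H$ is parabolic, or has its axis in a trivial region or over $C_a$. So each element fixes a point of $T_a$, and hence so does each finitely generated subgroup of $H$ \cite[\S I.6.5]{Se}. For a non-cyclic subgroup the fixed point is unique and is a vertex. Therefore $H$ fixes a unique vertex $v$. Being non-elementary, $H$ has two crossing axes. They cannot both lie over $C_a$, so $v$ is trivial.

Since $w$ normalizes $H$, it normalizes the stabilizer of $v$ in $U$. It acts on this stabilizer by an inner automorphism, because $v$ is trivial. That automorphism fixes the non-cyclic group $H$, so it is the identity. Thus $H$ is the full stabilizer of $v$ in $U\cap G$.

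Conversely, the stabilizer of a trivial region is centralized by some element of $p_2^{-1}(a)$. A power $w$ of that element lies in $G$, and the first part applies to it.
\end{proof}

By \eqref{eq:U}, $\phi$ induces an isomorphism $p_2(G)\to p_2(G')$, which we write as $a\mapsto a'$.

\begin{lem}\label{lem:tree}
If $a\in p_2(G)$ is a twist, then so is $a'$, and there is an isomorphism $T_a\to T_{a'}$ equivariant with respect to $\phi|_{U\cap G}$.
\end{lem}
\begin{proof}
Passing to powers, we may assume that $a$ and $a'$ are pure. Adjacency of regions can be read from their stabilizers. So Lemma~\ref{lem:fix} gives an equivariant isomorphism from $T_a$ onto the subgraph of $T_{a'}$ spanned by the trivial regions. This subgraph is thus connected, and the closure of the union of its regions is a nonempty convex set invariant under $U'\cap G'$. The limit set of that group is the whole circle, so the convex set is $\HH$.
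\end{proof}

Let $\LL$ be the set of geodesics in $\HH$ that lie over $C_a$ for some twist $a$. A geodesic of $\LL$ is determined by its stabilizer. By Lemma~\ref{lem:tree} for $\phi$ and $\phi^{-1}$, there is a bijection $\ell\mapsto\ell'$ from $\LL$ to $\LL'$ under which the stabilizers in $U\cap G$ and $U'\cap G'$ correspond by $\phi$. We make $\LL$ into a graph by joining geodesics that cross.

Let $\ell_s$ be the axis of $c_s\in U$. Pushing $z_2$ once around $c$ is a product of Dehn twists about $c_1$ and $c_2$, so $\ell_1,\ell_2\in\LL$. The tree $T_c$ of this twist is the Bass--Serre tree of
\begin{equation}\label{eq:Tc}
U=A_1*A_2=A_1*_{\langle c_1\rangle}\langle c_1,c_2\rangle*_{\langle c_2\rangle}A_2.
\end{equation}

\begin{lem}\label{lem:conn}
The graph $\LL$ is connected.
\end{lem}
\begin{proof}
A thin regular neighborhood of $g_1\cup g_2$ is a boundary connected sum of two surfaces, each an annulus or a M\"obius band. So one of its boundary curves $d$ represents $x_1x_2$, where $x_s$ is a nontrivial power of $g_s$. Since $\langle c_s\rangle$ is a maximal cyclic subgroup, $x_s\in A_s\setminus\langle c_s\rangle$. By \eqref{eq:Tc}, the element $x_1x_2$ is not a proper power, and it translates along a line of $T_c$ containing the edges $\ell_1$ and $\ell_2$. Hence it has an axis $\ell_3$ in $\HH$, which crosses $\ell_1$ and $\ell_2$. In particular $d$ bounds no disc, once-punctured disc or M\"obius band in $X$.

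Choose a curve $\tilde d$ that cobounds with $d$ an annulus containing $z_2$. The curves $d$ and $\tilde d$ are not isotopic in $X$, since $S$ is not a torus or a Klein bottle. Pushing $z_2$ around this annulus is therefore a twist whose reduction system contains $d$. So $\ell_3\in\LL$, and $\ell_1$ and $\ell_2$ lie in one component $\mathcal K$ of $\LL$.

Conjugation by an element of $P$ is induced by a homeomorphism of $X$, and gives an automorphism of the graph $\LL$. The group $B_s$ centralizes $c_s$, so it fixes $\ell_s$ and preserves $\mathcal K$. By Lemma~\ref{lem:dec}~(1), $\mathcal K$ is invariant under $U_2$, and hence under the nontrivial normal subgroup $U\cap U_2$ of $U$. The endpoints of the geodesics in $\mathcal K$ are therefore dense in $\partial\HH$. The union of these geodesics is connected and has points on both sides of any $\ell\in\LL$. So it meets $\ell$, and $\ell\in\mathcal K$.
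\end{proof}

\subsection{The circle at infinity}

\begin{lem}\label{lem:h}
There is a homeomorphism $h$ of $\partial\HH$ with $huh^{-1}=\phi(u)$ for all $u\in U\cap G$.
\end{lem}
\begin{proof}
Let $E$ and $E'$ be the sets of endpoints of $\LL$ and $\LL'$. Both are dense. Each point of $E$ is $u^+$ for some $u\in U\cap G$, and two such elements have a common positive power. So $h(u^+)=\phi(u)^+$ defines an equivariant bijection $E\to E'$. It suffices to show that $h$ preserves or reverses the cyclic order, for then it extends to an equivariant homeomorphism.

Let $\ell\in\LL$ be an edge of $T_a$, with endpoints $\xi$ and $\eta$, and let $u^+\in E\setminus\{\xi,\eta\}$. The geodesics $u^k\ell$ converge to $u^+$. Thus the side of $\ell$ containing $u^+$ is the side of the edge $\ell$ in $T_a$ that contains $u^k\ell$ for large $k$. By Lemma~\ref{lem:tree}, two points of $E\setminus\{\xi,\eta\}$ are on the same side of $\ell$ if and only if their images are on the same side of $\ell'$. Hence $h$ multiplies the orientations of all triples $(\xi,\eta,\zeta)$ by a single sign $\varepsilon(\ell)$.

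If two geodesics of $\LL$ cross, then so do their images. The cyclic order of the four endpoints is then preserved or reversed, so the two signs agree. By Lemma~\ref{lem:conn}, $\varepsilon$ is constant. Reversing the orientation of the target circle if necessary, we may assume $\varepsilon=1$.

By Lemma~\ref{lem:conn} again, any finite subset of $\LL$ is contained in a finite sequence of distinct geodesics in which each term after the first crosses an earlier one. We show by induction along the sequence that $h$ preserves the cyclic order of the endpoints. Orient the new geodesic. It divides the earlier endpoints into a left and a right interval, both nonempty. This division determines the two gaps in which its initial and terminal points lie. Since $\varepsilon=1$, the map $h$ respects the division, and so it puts the new endpoints in the corresponding gaps.
\end{proof}

So far $h$ only conjugates finite index subgroups of $U$ and $U'$. The next lemma removes this restriction.

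\begin{lem}\label{lem:extend}
We have $hUh^{-1}=U'$.
\end{lem}
\begin{proof}
By symmetry, it suffices to show that $\tau=h^{-1}u'h$ lies in $U$ for each $u'\in U'$. The formula $\theta(g)=\phi^{-1}(u'\phi(g)u'^{-1})$ defines an isomorphism from a finite index subgroup $G_0\le P$ onto another one. By \eqref{eq:U} and Lemma~\ref{lem:h},
\begin{itemize}
\item[(i)] $p_2\theta=p_2$;
\item[(ii)] $p_1\theta=\bar\theta p_1$ for an isomorphism $\bar\theta$ between finite index subgroups of $\pi_1(S)$;
\item[(iii)] $\theta(u)=\tau u\tau^{-1}$ for all $u\in U\cap G_0$.
\end{itemize}
These properties persist if we replace $\tau$ by $v\tau$ with $v\in U$, and compose $\theta$ with conjugation by $v$. We show that two such modifications make $\tau$ the identity.

\smallskip
\noindent{\em Step 1: we may assume $p_1\theta=p_1$.}
Choose an arc $\alpha$ from $z_1$ to $z_2$, and use it to identify $\pi_1(S,z_1)$ with $\pi_1(S,z_2)$. Let $t\in U$ be the loop that follows $\alpha$, circles $z_2$ and returns. Take $e\ge1$ with $t^e\in G_0$. Then $\theta(t^e)$ is parabolic by (iii), and is killed by $p_1$ by (ii). Loops around the other cusps of $X$ have infinite order in $\pi_1(S)$. So $\theta(t^e)$ is conjugate in $U$ to a power of $t$, and after a modification $\theta(t^e)\in\langle t\rangle$.

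Let $W\le P$ consist of the braids traced out by isotopies of $S$ that bring $\alpha$ back to itself. Then $W$ contains $t$ and normalizes $\langle t\rangle$. Moreover $p_1=p_2$ on $W$, and $p_2(W)=\pi_1(S)$, so that $P=UW$. For $k\ne0$, the normalizer of $\langle t^k\rangle$ in $U$ is $\langle t\rangle$, and hence its normalizer in $P$ is $W$. It follows that $\theta(W\cap G_0)\subset W$. For $g\in W\cap G_0$ we get
\[
\bar\theta(p_1(g))=p_1(\theta(g))=p_2(\theta(g))=p_2(g)=p_1(g).
\]
So $\bar\theta$ is the identity on a finite index subgroup, and by uniqueness of roots on its whole domain.

\smallskip
\noindent{\em Step 2: we may assume that $\theta$ is the identity on $A_1\cap G_0$.}
By (i), Lemma~\ref{lem:tree} applies to $\theta$ with $a'=a$. Hence $\theta$ induces an automorphism of $T_a$ for every twist $a$, and by (iii) the map $\tau$ permutes the endpoint pairs of the lifts of $C_a$.

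By \eqref{eq:Tc}, $\theta(A_1\cap G_0)$ lies in a conjugate of $A_1$, $A_2$ or $\langle c_1,c_2\rangle$ by some $v\in U$. By Step 1, its image under $p_1$ is a finite index subgroup of $\pi_1(S_1)$. This image is non-cyclic, so it fixes only one vertex in the Bass--Serre tree of \eqref{eq:amalgam}. Therefore the conjugate is $vA_1v^{-1}$, and $p_1(v)\in\pi_1(S_1)$. Multiplying $v$ on the right by an element of $A_1$, we arrange that $p_1(v)=1$.

After the modification by $v^{-1}$, we still have $p_1\theta=p_1$, and now $\theta(A_1\cap G_0)\subset A_1$. Since $p_1$ is injective on $A_1$, the map $\theta$ is the identity on $A_1\cap G_0$.

\smallskip
\noindent{\em Step 3: $\tau$ is now the identity.}
By Step 2 and (iii), $\tau$ commutes with $A_1\cap G_0$, so it fixes the attracting fixed points of that group. There are infinitely many of them, and they include the endpoints of $\ell_1$. In particular $\tau$ preserves orientation.

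Suppose that $\tau$ fixes both endpoints of some $\ell\in\LL$, and that $\ell$ is crossed by a lift of $C_a$ for a twist $a$. The lifts of $C_a$ crossing $\ell$ form a bi-infinite sequence ordered along $\ell$. On each side of $\ell$, their endpoints form a monotone sequence converging to the two ends of $\ell$. The map $\tau$ acts on these sequences by a shift. Since $\tau$ has a fixed point other than the ends of $\ell$, the shift is trivial.

Thus $\tau$ fixes the endpoints of every geodesic of $\LL$ crossing $\ell$. Starting from $\ell_1$ and using Lemma~\ref{lem:conn}, we find that $\tau$ fixes a dense set of points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By the theorem of Douady and Earle \cite{DE}, every homeomorphism of $\partial\HH$ has an extension to a homeomorphism of $\HH\cup\partial\HH$, and this extension is compatible with pre- and post-composition by isometries of either orientation. By Lemma~\ref{lem:extend}, the extension of $h$ conjugates $U$ to $U'$. It therefore descends to a homeomorphism $f:X\to X'$. After an isotopy that drags $f(z_1)$ to $z_1'$ along a suitable path, $f_*:U\to U'$ is conjugation by $h$. By Lemma~\ref{lem:h}, this agrees with $\phi$ on $U\cap G$.
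\end{proof}

\section{Exceptional surfaces}\label{sec:exc}
Write $\Sigma_{g,p}$ and $N_{g,p}$ for the orientable and non-orientable surfaces of genus $g$ with $p$ punctures. We show that the twelve exceptional surfaces have pairwise non-isomorphic pure $2$-braid groups.

\subsection{Abelianizations}
The Thom isomorphism for the diagonal in $S\times S$ gives an exact sequence
\[
H_2(S\times S)\longrightarrow H_0(S;\ZZ^w)\longrightarrow H_1(F_2(S))\longrightarrow H_1(S)^2\longrightarrow0,
\]
where $\ZZ^w$ is the orientation system and the first map is intersection with the diagonal. This map is onto for the sphere. It is also onto whenever $S$ has two loops meeting transversely once, as one sees from their product. The remaining surfaces are open and planar. For them the map is zero, and $H_1(F_2(S))\simeq H_1(S)^2\oplus\ZZ$. The results are listed in Table~\ref{tab:ab}.

\begin{table}[ht]
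\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccc}
$S$&$\Sigma_{0,0}$&$\Sigma_{0,1}$&$\Sigma_{0,2}$&$\Sigma_{0,3}$&$\Sigma_{1,0}$&$\Sigma_{1,1}$\\
$H_1$&$0$&$\ZZ$&$\ZZ^3$&$\ZZ^5$&$\ZZ^4$&$\ZZ^4$\\
\hline
$S$&$N_{1,0}$&$N_{1,1}$&$N_{2,0}$&$N_{3,0}$&$N_{1,2}$&$N_{2,1}$\\
$H_1$&$\ZZ_2^2$&$\ZZ^2$&$\ZZ^2\oplus\ZZ_2^2$&$\ZZ^4\oplus\ZZ_2^2$&$\ZZ^4$&$\ZZ^4$
\end{tabular}
\medskip
\caption{The abelianization of $\PP_2(S)$ for exceptional $S$}
\label{tab:ab}
\end{table}

Only $\ZZ^4$ occurs more than once. Among those four surfaces, the torus is the only one for which $\PP_2(S)$ has nontrivial center, by Lemma~\ref{lem:V}.

\subsection{The surfaces $\Sigma_{1,1}$, $N_{1,2}$ and $N_{2,1}$}
For these surfaces $F_2(S)$ is aspherical, so its cohomology ring depends only on $\PP_2(S)$. Let $k$ be $\mathbb{Q}$ or $\ZZ_2$, and put $V=H^1(S;k)\simeq k^2$. Then
\[
H^1(F_2(S);k)=V\oplus V,\qquad H^2(S\times S;k)=V\otimes V.
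\]
The kernel of the restriction $V\otimes V\to H^2(F_2(S);k)$ is the image of $H^0(S;k^w)$. It is zero if $k=\mathbb{Q}$ and $S$ is non-orientable. Otherwise it is spanned by the intersection form $\delta\in V\otimes V$ of $S$.

Over $\mathbb{Q}$, the products of classes of degree one therefore span a space of dimension $3$ for $\Sigma_{1,1}$, and of dimension $4$ for $N_{1,2}$ and $N_{2,1}$.

Over $\ZZ_2$, all classes of degree one have square zero. The kernel of the cup product on $\Lambda^2(V\oplus V)$ has basis $\omega_1,\omega_2,\delta$, where $\omega_1$ and $\omega_2$ generate the two copies of $\Lambda^2V$. An element $x\omega_1+y\omega_2+z\delta$ is decomposable exactly when its Pfaffian $xy+z^2\det\delta$ vanishes. For $N_{1,2}$ we have $\det\delta=0$, and the kernel has five nonzero decomposable elements. For $N_{2,1}$ we have $\det\delta=1$, and it has three.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
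Clearly (1) implies (2), and (2) implies (3). Assume (3). If one of the surfaces is generic, then (1) holds by Theorem~\ref{thm:main}. If both are exceptional, it holds by the computations above.
\end{proof}

\end{document}
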